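\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{On the cop number of graphs of high girth: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bradshaw, Hosseini, Mohar, and Stacho that a graph with girth at least $4t+1$ and minimum degree $\delta$ has cop number greater than $\frac{1}{et}(\delta-1)^t$. We fix a winning strategy for the cops and count, in two ways, the non-backtracking walks on which it captures the robber. No strategy for the robber has to be constructed. The same count proves the more general form of the theorem, in which a growth condition replaces the minimum degree.
\end{abstract}

\maketitle

\section{Introduction}

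The \emph{game of cops and robbers} is played on a finite connected simple graph $G$. Several cops choose their starting vertices, and then a single robber chooses his. The two sides move alternately, cops first, and each sees the whole position. On a turn, each piece of the side to move either stays in place or crosses one edge. A cop \emph{captures} the robber if the two share a vertex at the end of a turn of the cops. The game is due to Quilliot \cite{Quilliot} and to Nowakowski and Winkler \cite{NW}. The \emph{cop number} $c(G)$, defined by Aigner and Fromme \cite{AF}, is the least number of cops that can force a capture.

High girth together with large minimum degree $\delta$ forces a large cop number. Aigner and Fromme \cite{AF} obtained $c(G)\ge\delta$ for girth at least $5$, and Frankl \cite{Frankl} obtained $c(G)>(\delta-1)^t$ for girth at least $8t-3$. Bradshaw, Hosseini, Mohar, and Stacho \cite{BHMS} roughly doubled Frankl's exponent with the following theorem, which we reprove in Section~\ref{sec:degree}.

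\begin{theorem}[\cite{BHMS}]\label{thm:main}
For every integer $t\ge1$, every graph $G$ with girth at least $4t+1$ and minimum degree $\delta$ satisfies
\[
c(G)>\frac{(\delta-1)^t}{e\,t}.
\]
\end{theorem}

In terms of the girth $g$, the exponent is about $\frac14 g$. It is shown in \cite{BHMS} that the coefficient $\frac14$ cannot be raised above $\frac38$, and it is conjectured there that $\frac14$ is optimal. By a result of Clow \cite{Clow}, this conjecture would follow from the existence of regular graphs whose order is close enough to the Moore bound.

The proof in \cite{BHMS} builds a strategy for the robber. It sorts the cops by their direction from the robber, weights them by their distance, and follows each class through a round of play to show by induction that the total weight stays small. The case $t=1$ is taken from \cite{AF}. Earlier, Bollob\'as, Kun, and Leader \cite[Section~2]{BKL} had used a potential function of this kind, defined on non-backtracking walks. For girth at least $4t+1$, their criterion also gives a bound of order $(\delta-1)^t/t$.

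We keep the non-backtracking robber of these papers and the opening position of \cite{BHMS}, but we argue from the side of the cops. Once their strategy is fixed, the girth condition says that from any position, each cop is responsible for at most one of the captures that can occur in the next $t$ rounds. The theorem then follows by comparing two finite sums. There is no potential function to maintain, no classification of the cops, and no special case for $t=1$.

The way in which we compare the sums is borrowed. It is the power series method of Golod and Shafarevich \cite{GS}, applied to words with forbidden factors by Bell and Goh \cite{BG} and by Ochem \cite{Ochem}, and closely related to Rosenfeld's counting argument \cite{Rosenfeld}. Counting plays against a fixed strategy of the opponent appears in the work of Grytczuk, Kozik, and Micek \cite{GKM} on nonrepetitive games. Erde \cite{Erde} recently obtained upper bounds on the cop number by counting the walks of the robber that each cop intercepts. What we add is the observation that Lemma~\ref{lem:one} reduces Theorem~\ref{thm:main} to such a count.

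In Section~\ref{sec:growth}, we use the same lemma to prove the extension of Theorem~\ref{thm:main} to graphs of fast growth. That section is not needed for Theorem~\ref{thm:main}.

\section{Lower bounds for graphs of large minimum degree}
\label{sec:degree}

Let $G$ have at least one edge, and let $K=c(G)$. Put $K$ cops on a vertex $y$ and the robber on a neighbor $v_0$ of $y$, with the robber to move. The cops can win from this position, since they can first walk to their preferred starting vertices. Fix a deterministic strategy with which they do so. A \emph{round} is a move of the robber followed by the reply of the cops.

A walk is \emph{non-backtracking} if it never crosses the same edge twice in succession. A \emph{route} is a walk $P=v_0v_1\dots v_n$ such that $yv_0v_1\dots v_n$ is non-backtracking, and its length is $|P|=n\ge0$. As the cops' strategy is fixed, the robber's route determines the entire play. We call $P$ \emph{safe} if a robber who follows it is not captured in these $n$ rounds, and \emph{fatal} if he is captured in round $n$ and not earlier. There are only finitely many safe routes, since otherwise K\H{o}nig's lemma would give an infinite walk on which the robber is never captured.

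\begin{lemma}\label{lem:one}
Let $t\ge1$, and suppose that $G$ has girth at least $4t+1$.
\begin{enumerate}
\item[(a)] Every fatal route has length greater than $t$.
\item[(b)] For every route $P$ and every cop $C$, at most one fatal route extends $P$ by at most $t$ moves and ends with a capture by $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The union of two distinct non-backtracking walks with the same ends contains a cycle. Hence every non-backtracking walk of length at most $2t$ is a geodesic. In particular, after $n\le t$ rounds the robber is at distance $n+1$ from $y$, out of reach of the cops. This proves (a).

For (b), suppose that there are two such routes. Being fatal, neither extends the other. At the moment when they part, the robber is on a vertex $v$ and $C$ is on a vertex $w\ne v$, the same in both plays. The routes then continue to distinct neighbors $u_1,u_2$ of $v$.

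In the play through $u_i$, the cop $C$ captures the robber at some vertex $z$ after $m\le t$ more rounds. The robber runs from $v$ to $z$ along a geodesic, so he does not return to $v$. Nor does $C$ visit $v$ in these rounds, as he would then have fewer than $m=\dist(v,z)$ moves left to reach $z$. Following the robber from $u_i$ to $z$, and then retracing the moves of $C$, we get a walk from $u_i$ to $w$ in $G-v$ of length at most $2t-1$. Thus $G-v$ contains a path from $u_1$ to $u_2$ of length at most $4t-2$. Adding $v$ gives a cycle of length at most $4t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $q=\delta-1\ge1$, since otherwise the claimed bound is less than $1$. Let $x=(1+\frac1t)/q$, and consider the finite sums
\[
S=\sum_{P\text{ safe}}x^{|P|}
\qquad\text{and}\qquad
F=\sum_{R\text{ fatal}}x^{|R|}.
\]
The route of length $0$ is safe. Every safe route has at least $q$ extensions by one move, and each of them is safe or fatal. Therefore
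\begin{equation}\label{eq:lower}
S+F\ \ge\ 1+qxS .
\end{equation}
By Lemma~\ref{lem:one}(a), we can delete the last $t$ moves of any fatal route, and this leaves a safe route. By Lemma~\ref{lem:one}(b), each safe route arises in this way at most once for each cop. Therefore
\begin{equation}\label{eq:upper}
F\ \le\ Kx^tS .
\end{equation}
Together, these inequalities give $Kx^t>qx-1=\frac1t$, and so
\[
c(G)=K>\frac{q^t}{t\,(1+\frac1t)^t}>\frac{q^t}{e\,t}. \qedhere
\]
\end{proof}

Inequalities \eqref{eq:lower} and \eqref{eq:upper} hold for every $x>0$. For $t\ge2$, the choice $x=\frac{t}{(t-1)q}$ gives $c(G)>\frac1t(1-\frac1t)^{t-1}q^t$. This is the slightly better constant that is implicit in the calculation in \cite{BHMS}.

\section{Lower bounds for graphs of fast growth}
\label{sec:growth}

Following \cite{BHMS}, a graph has \emph{$(h,q)$-growth} if every ordered pair $u,v$ of adjacent vertices admits at least $q$ vertices $w$ with $\dist(v,w)=h\le\dist(u,w)$. To treat such graphs, we group the robber's moves into blocks of $h$, as is done in \cite{Frankl,BHMS}, and repeat the count.

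\begin{theorem}[\cite{BHMS}]\label{thm:growth}
Let $h,q,t$ be positive integers. If a graph $G$ with at least one edge has $(h,q)$-growth and girth at least $4h(t+1)-3$, then $c(G)>\frac{1}{e\,t}q^t$.
\end{theorem}

\begin{proof}
Let $T=h(t+1)-1$. The girth is at least $4T+1$, so Lemma~\ref{lem:one} holds with $T$ in place of $t$. A \emph{block route} is a route whose length is divisible by $h$. Every block route has at least $q$ extensions by one block of $h$ moves. Indeed, let $v$ be its last vertex and $u$ the preceding one, where $u=y$ for the route of length $0$. If $\dist(v,w)=h\le\dist(u,w)$, then a geodesic from $v$ to $w$ does not begin with the edge $vu$, and so it extends the route.

For each fatal route, \emph{mark} its longest initial segment that is a block route. Call a block route \emph{good} if none of its initial segments, itself included, is marked. Call it \emph{bad} if it is marked but none of its proper initial segments is. A good route has no fatal initial segment, so it is safe. Hence there are finitely many good routes, and finitely many bad ones. With $x=(1+\frac1t)/q$, put
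\[
S=\sum_{P\text{ good}}x^{|P|/h}
\qquad\text{and}\qquad
F=\sum_{B\text{ bad}}x^{|B|/h}.
\]

By Lemma~\ref{lem:one}(a), every marked route has at least $t+1$ blocks. In particular, the route of length $0$ is good. Each extension of a good route by one block is good or bad, so \eqref{eq:lower} holds.

For each bad route $B$, choose a fatal route $R$ that marks it and a cop $C$ who makes the capture at the end of $R$. Deleting the last $t$ blocks of $B$ leaves a good route $P$, and $R$ extends $P$ by at most $ht+h-1=T$ moves. By Lemma~\ref{lem:one}(b), the pair $(P,C)$ determines $R$, and hence $B$. Thus \eqref{eq:upper} holds as well, and the bound follows as before.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:main} and~\ref{thm:growth} both follow from Lemma~\ref{lem:one} and the two inequalities \eqref{eq:lower} and \eqref{eq:upper}. Unlike the proof in \cite{BHMS}, the count does not provide an explicit rule by which the robber escapes. The factor $1/t$ in the bound comes from the difference $qx-1$, which has to be of order $1/t$ if $x^t$ is to stay within a constant factor of $q^{-t}$. It would be interesting to know whether this factor can be removed.

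\raggedright
\begin{thebibliography}{99}

\bibitem{AF}
M.~Aigner and M.~Fromme.
A game of cops and robbers.
\emph{Discrete Appl. Math.}, 8:1--12, 1984.

\bibitem{BG}
J.~P. Bell and T.~L. Goh.
Exponential lower bounds for the number of words of uniform length avoiding a pattern.
\emph{Inform. and Comput.}, 205(9):1295--1306, 2007.

\bibitem{BKL}
B.~Bollob\'as, G.~Kun, and I.~Leader.
Cops and robbers in a random graph.
\emph{J. Combin. Theory Ser. B}, 103:226--236, 2013. arXiv:0805.2709.

\bibitem{BHMS}
P.~Bradshaw, S.~A. Hosseini, B.~Mohar, and L.~Stacho.
On the cop number of graphs of high girth.
\emph{J. Graph Theory}, 102(1):15--34, 2023. arXiv:2005.10849.

\bibitem{Clow}
A.~Clow.
Graphs with large girth and small cop number.
arXiv:2306.00220, 2023.

\bibitem{Erde}
J.~Erde.
A proof of the weak Meyniel conjecture.
arXiv:2611.36721, 2026.

\bibitem{Frankl}
P.~Frankl.
Cops and robbers in graphs with large girth and Cayley graphs.
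\emph{Discrete Appl. Math.}, 17:301--305, 1987.

\bibitem{GS}
E.~S. Golod and I.~R. Shafarevich.
On the class field tower.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 28:261--272, 1964.

\bibitem{GKM}
J.~Grytczuk, J.~Kozik, and P.~Micek.
New approach to nonrepetitive sequences.
\emph{Random Structures Algorithms}, 42:214--225, 2013. arXiv:1103.3809.

\bibitem{NW}
R.~Nowakowski and P.~Winkler.
Vertex-to-vertex pursuit in a graph.
\emph{Discrete Math.}, 43:235--239, 1983.

\bibitem{Ochem}
P.~Ochem.
Doubled patterns are $3$-avoidable.
\emph{Electron. J. Combin.}, 23(1), 2016. arXiv:1510.01753.

\bibitem{Quilliot}
A.~Quilliot.
\emph{Jeux et pointes fixes sur les graphes}.
Th\`ese de 3\`eme cycle, Universit\'e de Paris VI, 1978.

\bibitem{Rosenfeld}
M.~Rosenfeld.
Another approach to non-repetitive colorings of graphs of bounded degree.
\emph{Electron. J. Combin.}, 27(3), 2020.

\end{thebibliography}

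\end{document}
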